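\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}

\title{On dynamical systems perturbed by a null-recurrent fast motion: A short proof of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pajor-Gyulai and Salins found the normal deviations of an ordinary differential equation under a perturbation that acts only while a fast Brownian motion is near the origin. We give a short proof of their theorem under the original assumptions. If the noise coefficient is a step function, the noise is in law a finite sum of time-changed Brownian motions, and this sum converges path by path. The general case follows from Doob's inequality and the bound on the Gaussian density. No tightness criterion or martingale limit theorem is needed.
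\end{abstract}

\section{Introduction}

When a slow variable is coupled to a rapidly fluctuating one, one first looks for the effective slow motion and then for the fluctuations around it. If the fast motion is a diffusion with an invariant probability measure, the effective motion is given by the averaging principle of Khasminskii (\cite{K68}, see also \cite{FW12}). For a null-recurrent fast motion, Khasminskii and Krylov (\cite{KK01}) showed that it is determined by the behavior of the coefficients at infinity. A perturbation that decays in the fast variable therefore disappears in the limit and can only be seen in the fluctuations.

Pajor-Gyulai and Salins (\cite{PGS16}) described these fluctuations when the fast motion is $\e^{-1}W_1$, with $W_1$ a Brownian motion independent of the noise in the slow equation. They have size $\sqrt\e$, and in the limit they are driven by a Brownian motion whose clock is the local time of $W_1$ at zero. The proof in \cite{PGS16} first bounds all moments of additive functionals, using the Meyer--Tanaka formula and the Burkholder--Davis--Gundy inequality. It then obtains the finite dimensional distributions from a time-dependent occupation formula and characteristic functions, and tightness from Kolmogorov's criterion. Finally, it identifies subsequential limits through an auxiliary nonlinear equation and the Skorokhod representation. The same authors later treated more general systems by tightness and a martingale problem (\cite{PGS17}). Another possible route is to prove convergence of the quadratic variation and to leave the compactness argument to a martingale limit theorem from \cite{JS03}.

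In this paper we avoid these steps by using the fact that the noise is linear in its coefficient. The bound on the Gaussian density makes this dependence continuous, uniformly in $\e$, so it is enough to treat coefficients that are step functions of time and of the fast variable. Each step contributes an independent Brownian motion, run for the normalized time that the fast motion spends on that step. These finitely many clocks are continuous in $\e$ down to $\e=0$, which gives convergence of whole paths at once. Only first and second moments appear.

Several ingredients are borrowed. Conditioning on $W_1$, freezing the slow variable, cutting off large values of the fast variable and linearizing the drift all occur in \cite{PGS16}. The representation by independent Brownian motions is an elementary Gaussian case of Knight's theorem (\cite{K71}). Such representations are a classical tool in limit theorems involving local time (see \cite{PSV77}, \cite{Y83} and \cite[Chapter XIII]{RY99}). The final exchange of limits follows the pattern of \cite[Theorem 3.2]{B99}. What we need of these ideas is proved below. Our contribution is the reduction to step functions, in which the single inequality \eqref{eq:key} accounts for all the approximations.

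The result is stated in Section \ref{sec:main}. Section \ref{sec:aux} contains the density bound and the linearization, Section \ref{sec:step} treats step functions, and Section \ref{sec:proof} completes the proof. In Section \ref{sec:cor}, which the main theorem does not depend on, we recover the extension in \cite{PGS16} to fast motions with a variable diffusion coefficient.

\section{The main result}\label{sec:main}

Let $W_1$ and $W_2$ be independent standard Brownian motions in $\R$ and $\R^d$, and let $Y^\e$ solve
\begin{equation}\label{eq:Y}
dY^\e(t)=\big[b_1(Y^\e(t))+b_2(\e^{-1}W_1(t),Y^\e(t))\big]dt+\sigma(\e^{-1}W_1(t),Y^\e(t))\,dW_2(t)
\end{equation}
with $Y^\e(0)=y_0\in\R^d$. We write $|\cdot|$ for the Euclidean norm of vectors and matrices, so that $|\sigma|^2=\Tr\sigma\sigma^\top$. The assumptions are those of \cite{PGS16}: the field $b_1$ is $C^2$ with bounded first and second derivatives, $b_2$ and $\sigma$ are globally Lipschitz, and
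\[
\hat b(x):=\sup_{v\in\R^d}|b_2(x,v)|\in L^1(\R),\qquad
\hat\sigma(x):=\sup_{v\in\R^d}|\sigma(x,v)|\in L^2(\R).
\]
Let $y$ be the solution of $\dot y=b_1(y)$, $y(0)=y_0$, and put
\[
\zeta^\e(t)=\e^{-1/2}(Y^\e(t)-y(t)),\qquad a(t)=\int_\R(\sigma\sigma^\top)(x,y(t))\,dx.
\]
The matrix $a(t)$ is positive semidefinite, and it is continuous in $t$ by dominated convergence.

Let $L(t,x)$ be the local time of $W_1$. We recall (\cite[Chapter VI]{RY99}) that $\E L(t,0)<\infty$ and that, almost surely, $L$ is jointly continuous, is nondecreasing in $t$, and satisfies
\begin{equation}\label{eq:occ}
\int_0^t h(W_1(s))\,ds=\int_\R h(x)L(t,x)\,dx\qquad\text{for all $t\ge0$ and Borel $h\geq0$.}
\end{equation}
Set $V(t)=B(L(t,0))$, where $B$ is a Brownian motion in $\R^d$ independent of $W_1$. In the filtration generated by the whole path of $W_1$ and the past of $V$, this is a continuous martingale with $\langle V_i,V_j\rangle_t=\delta_{ij}L(t,0)$. Integrals against $V$ are therefore ordinary It\^o integrals.

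\begin{Theorem}[{\cite[Theorem 2.2]{PGS16}}]\label{thm:main}
As $\e\to0$, the process $\zeta^\e$ converges in distribution in $C([0,\infty),\R^d)$, with the topology of locally uniform convergence, to the solution of
\begin{equation}\label{eq:limit}
d\zeta^0(t)=Db_1(y(t))\zeta^0(t)\,dt+\sqrt{a(t)}\,dV(t),\qquad\zeta^0(0)=0.
\end{equation}
Moreover, the convergence is joint with $W_1$, that is, $(W_1,\zeta^\e)\Rightarrow(W_1,\zeta^0)$.
\end{Theorem}

The fast motion may also depend on the slow one. Let $\psi(x,v)=\psi_1(v)+\psi_2(x,v)$, where $\psi_1$ and $\psi_2$ are Lipschitz and
\[
0<c_1\le\psi\le c_2<\infty,\qquad\hat\psi(x):=\sup_{v\in\R^d}|\psi_2(x,v)|\in L^1(\R).
\]

\begin{Corollary}[{cf.\ \cite[Corollary 2.4]{PGS16}}]\label{cor}
Replace $\e^{-1}W_1$ in \eqref{eq:Y} by $X^\e$, where $dX^\e=\e^{-1}\psi(X^\e,Y^\e)\,dW_1$ and $X^\e(0)=x_0$. Then $(\e X^\e,\zeta^\e)$ converges in distribution in $C([0,\infty),\R^{1+d})$ to the solution, started at zero, of
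\[
dX^0=\psi_1(y(t))\,d\bar W,\qquad d\zeta^0=Db_1(y(t))\zeta^0\,dt+\sqrt{\tilde a(t)}\,dV^{X^0}.
\]
Here $\tilde a(t)=\int_\R(\sigma\sigma^\top/\psi^2)(x,y(t))\,dx$, the Brownian motion $\bar W$ is independent of $B$, and $V^{X^0}(t)=B(L^{X^0}(t,0))$, where $L^{X^0}$ is the occupation density of $X^0$ with respect to $d\langle X^0\rangle$.
\end{Corollary}

\section{Auxiliary lemmas}\label{sec:aux}

It suffices to prove convergence on each interval $[0,T]$. We fix $T$ and write $\|u\|=\sup_{t\le T}|u(t)|$. Constants $C$ are deterministic and depend neither on $\e\in(0,1]$ nor on the integer $n$ used later. Stochastic integrals are estimated by Doob's inequality: if $N$ is a continuous local martingale in $\R^d$ with $N(0)=0$, then
\begin{equation}\label{eq:doob}
\E\|N\|^2\le4\,\E\Tr\langle N\rangle_T .
\end{equation}

\begin{Lemma}\label{lem:density}
For every Borel function $h\ge0$,
\[
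\E\,\frac1\e\int_0^Th(\e^{-1}W_1(s))\,ds\le\sqrt T\int_\R h(x)\,dx .
\]
\end{Lemma}

\begin{proof}
The density of $\e^{-1}W_1(s)$ is at most $\e/\sqrt{2\pi s}$. Integrate in $s$.
\end{proof}

For $m\in C([0,T],\R^d)$, let $\Gamma m$ be the unique continuous solution $u$ of the linear equation
\[
u(t)=\int_0^tDb_1(y(s))u(s)\,ds+m(t).
\]
The map $\Gamma$ is linear, and $\|\Gamma m\|\le C\|m\|$ by Gronwall's lemma. Put
\begin{equation}\label{eq:M}
M^\e(t)=\frac1{\sqrt\e}\int_0^t\sigma(\e^{-1}W_1(s),Y^\e(s))\,dW_2(s),\qquad
M^0(t)=\int_0^t\sqrt{a(s)}\,dV(s).
\end{equation}
Equation \eqref{eq:limit} says that $\zeta^0=\Gamma M^0$. The same relation holds approximately for $\e>0$.

\begin{Lemma}\label{lem:linear}
Both $\|Y^\e-y\|$ and $\|\zeta^\e-\Gamma M^\e\|$ tend to zero in probability.
\end{Lemma}

\begin{proof}
With $R^\e(t)=\e^{-1/2}\int_0^tb_2(\e^{-1}W_1(s),Y^\e(s))\,ds$, we have
\begin{equation}\label{eq:zeta}
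\zeta^\e(t)=\frac1{\sqrt\e}\int_0^t\big[b_1(y(s)+\sqrt\e\,\zeta^\e(s))-b_1(y(s))\big]ds+R^\e(t)+M^\e(t).
\end{equation}
Lemma \ref{lem:density} with $h=\hat b$ gives $\E\|R^\e\|\le C\sqrt\e$. With $h=\hat\sigma^2$ and \eqref{eq:doob}, it gives $\E\|M^\e\|^2\le C$. Since $b_1$ is Lipschitz, Gronwall's lemma yields $\|\zeta^\e\|\le C(\|R^\e\|+\|M^\e\|)$ on each path. Hence $\E\|\zeta^\e\|\le C$, which proves the first claim.

By Taylor's formula, the first term on the right of \eqref{eq:zeta} differs from $\int_0^tDb_1(y(s))\zeta^\e(s)\,ds$ by at most $C\sqrt\e\|\zeta^\e\|^2$. Thus $\zeta^\e=\Gamma(M^\e+r^\e)$, where
\[
\|r^\e\|\le\|R^\e\|+C\big(\e^{1/4}\|\zeta^\e\|\big)^2\to0\quad\text{in probability.}\qedhere
\]
\end{proof}

\section{A simpler case}\label{sec:step}

By a \emph{step function} we mean a finite sum
\[
f(x,s)=\sum_jA_j\one_{I_j}(x)\one_{[u_j,v_j)}(s),
\]
where the $A_j$ are $d\times d$ matrices and the $I_j\times[u_j,v_j)$ are disjoint bounded rectangles in $\R\times[0,\infty)$. For such $f$, let $a_f(s)=\int_\R(ff^\top)(x,s)\,dx$ and, in analogy with \eqref{eq:M},
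\[
J_f^\e(t)=\frac1{\sqrt\e}\int_0^tf(\e^{-1}W_1(s),s)\,dW_2(s),\qquad J_f^0(t)=\int_0^t\sqrt{a_f(s)}\,dV(s).
\]

\begin{Lemma}\label{lem:step}
For every step function $f$, we have $(W_1,J^\e_f)\Rightarrow(W_1,J^0_f)$ in $C([0,T],\R^{1+d})$.
\end{Lemma}

\begin{proof}
Take Brownian motions $B_j$ in $\R^d$, independent of each other and of $W_1$. For all $\e\ge0$, including $\e=0$, define
\[
\tau_j^\e(t)=\int_{I_j}\big[L(t\wedge v_j,\e x)-L(t\wedge u_j,\e x)\big]dx,\qquad
G^\e(t)=\sum_jA_jB_j(\tau_j^\e(t)).
\]
Almost surely, $G^\e(t)$ is continuous in $(\e,t)\in[0,1]\times[0,T]$, so $\|G^\e-G^0\|\to0$. It is therefore enough to check that $(W_1,J^\e_f)$ and $(W_1,G^\e)$ have the same law for each $\e\ge0$.

Condition on $W_1$. The $\tau_j^\e$ become deterministic nondecreasing functions. For $\e>0$ the process $J_f^\e$ becomes the Wiener integral of a deterministic function, and $J_f^0$ becomes a finite sum of constant matrices times increments of $B$ over disjoint deterministic intervals. Hence $J^\e_f$ and $G^\e$ are continuous centered Gaussian processes with independent increments. The covariance matrix of $G^\e(t)$ is
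\[
\sum_jA_jA_j^\top\tau_j^\e(t)=
\begin{cases}
\displaystyle\frac1\e\int_0^t(ff^\top)(\e^{-1}W_1(s),s)\,ds,&\e>0,\\[3mm]
\displaystyle\int_0^ta_f(s)\,L(ds,0),&\e=0,
\end{cases}
\]
by the disjointness of the rectangles and, for $\e>0$, by \eqref{eq:occ}. In both cases this is the covariance matrix of $J_f^\e(t)$, so the conditional laws agree.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now pass from step functions to $\sigma$. Equation \eqref{eq:Y} plays no role in this step, so we list exactly what is used.

\begin{Lemma}\label{lem:noise}
Let $\sigma$ be Lipschitz with $\hat\sigma\in L^2(\R)$, and let $y:[0,T]\to\R^d$ be any deterministic Lipschitz path. For each $\e$, let $Y^\e$ be a continuous process adapted to a filtration in which $(W_1,W_2)$ is a Brownian motion. If $\|Y^\e-y\|\to0$ in probability, then the processes \eqref{eq:M} satisfy $(W_1,M^\e)\Rightarrow(W_1,M^0)$ in $C([0,T],\R^{1+d})$.
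\end{Lemma}

\begin{proof}
Write $[x]_n=\lfloor nx\rfloor/n$, and consider on $\R\times[0,T]$ the step function
\[
f_n(x,s)=\sigma\big([x]_n,y([s]_n)\big)\one_{[-n,n)}(x).
\]
Since $\sigma$ and $y$ are Lipschitz, whenever $|v-y(s)|\le1/n$ we have
\begin{equation}\label{eq:key}
|\sigma(x,v)-f_n(x,s)|^2\le h_n(x):=Cn^{-2}\one_{\{|x|\le n\}}+\hat\sigma^2(x)\one_{\{|x|\ge n\}}.
\end{equation}
Note that $\delta_n:=\int_\R h_n(x)\,dx\to0$. We apply \eqref{eq:key} once for $\e>0$ and once for $\e=0$.

For $\e>0$, stop $M^\e-J^\e_{f_n}$ at the first time when $|Y^\e-y|\ge1/n$. By \eqref{eq:doob}, \eqref{eq:key} and Lemma \ref{lem:density}, the supremum of the stopped process has second moment at most $4\sqrt T\delta_n$. Therefore
\begin{equation}\label{eq:err1}
\E\big(1\wedge\|M^\e-J^\e_{f_n}\|\big)\le\Pro\big(\|Y^\e-y\|\ge1/n\big)+C\sqrt{\delta_n}.
\end{equation}

For $\e=0$, take $v=y(s)$ in \eqref{eq:key}. It gives
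\[
\|a-a_{f_n}\|\le\int_\R\big(2\hat\sigma\sqrt{h_n}+h_n\big)dx\le C\sqrt{\delta_n}+\delta_n\to0 .
\]
The square root is uniformly continuous on bounded sets of positive semidefinite matrices, so by \eqref{eq:doob},
\begin{equation}\label{eq:err2}
\E\|M^0-J^0_{f_n}\|^2\le4\,\big\|\sqrt a-\sqrt{a_{f_n}}\big\|^2\,\E L(T,0)\to0\qquad\text{as }n\to\infty.
\end{equation}

Let $F:C([0,T],\R^{1+d})\to[0,1]$ be $1$-Lipschitz. By the triangle inequality, \eqref{eq:err1} and Lemma \ref{lem:step}, for every $n$,
\[
\limsup_{\e\to0}\big|\E F(W_1,M^\e)-\E F(W_1,M^0)\big|\le C\sqrt{\delta_n}+\E\|M^0-J^0_{f_n}\|.
\]
The right side tends to zero as $n\to\infty$ by \eqref{eq:err2}. Bounded Lipschitz functions determine convergence in distribution, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The path $y$ is $C^1$, and $\|Y^\e-y\|\to0$ in probability by Lemma \ref{lem:linear}. Lemma \ref{lem:noise} and the continuity of $\Gamma$ give
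\[
(W_1,\Gamma M^\e)\Rightarrow(W_1,\Gamma M^0)=(W_1,\zeta^0).
\]
By the second claim of Lemma \ref{lem:linear}, $(W_1,\zeta^\e)$ has the same limit.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

As in \cite{PGS16}, we change time so that the fast motion becomes Brownian. After translating the coefficients in $x$, we may assume that $x_0=0$. Since $\inf\hat\psi=0$, we have $c_1\le\psi_1\le c_2$. Hence the clocks
\[
S^\e(t)=\int_0^t\psi^2(X^\e(r),Y^\e(r))\,dr,\qquad S^0(t)=\int_0^t\psi_1^2(y(r))\,dr
\]
have derivatives in $[c_1^2,c_2^2]$. Let $U^\e$ and $U^0$ be their inverses. By L\'evy's characterization, the processes
\[
W_i^\e(s)=\int_0^{U^\e(s)}\psi(X^\e(r),Y^\e(r))\,dW_i(r),\qquad i=1,2,
\]
form a Brownian motion in $\R^{1+d}$ for the time-changed filtration, and $\e X^\e=W_1^\e\circ S^\e$. Lemma \ref{lem:density} then gives, for Borel $h\geq 0$,
\begin{equation}\label{eq:densityX}
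\E\,\frac1\e\int_0^Th(X^\e(r))\,dr\le\E\,\frac1{c_1^2\e}\int_0^{c_2^2T}h(\e^{-1}W_1^\e(s))\,ds\le C\int_\R h(x)\,dx.
\end{equation}
The proof of Lemma \ref{lem:linear} uses nothing else about the fast motion. That lemma therefore holds here, for every $T$, with $M^\e=\e^{-1/2}\int_0^\cdot\sigma(X^\e,Y^\e)\,dW_2$.

Next, we have $U^\e(s)\le s/c_1^2$ and
\begin{gather*}
|\psi^2(X^\e,Y^\e)-\psi_1^2(y)|\le C\big(\hat\psi(X^\e)+|Y^\e-y|\big),\\
|U^\e-U^0|\le c_1^{-2}\,|S^0\circ U^\e-S^\e\circ U^\e|.
\end{gather*}
Together with \eqref{eq:densityX} for $h=\hat\psi$, these bounds show in turn that $S^\e\to S^0$, $U^\e\to U^0$ and $Y^\e\circ U^\e\to y\circ U^0$, locally uniformly in probability. The last limit is a $C^1$ path.

The function $\hat\sigma$ is Lipschitz and square integrable, hence bounded. It follows that $\sigma/\psi$ is Lipschitz, and it is dominated by $\hat\sigma/c_1$. Moreover,
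\[
M^\e(U^\e(s))=\frac1{\sqrt\e}\int_0^s\frac\sigma\psi\big(\e^{-1}W_1^\e(r),Y^\e(U^\e(r))\big)\,dW_2^\e(r).
\]
The proof of Lemma \ref{lem:noise} compares different values of $\e$ only in law, so the Brownian motion in it may depend on $\e$. We obtain
\[
(W_1^\e,M^\e\circ U^\e)\Rightarrow\Big(W_1,\int_0^\cdot\sqrt{\tilde a(U^0(r))}\,dV(r)\Big)\qquad\text{in }C([0,\infty),\R^{1+d}).
\]
Because $S^0$ is deterministic, this convergence is joint with $S^\e\to S^0$. Composition of continuous paths is continuous for locally uniform convergence, and so
\[
(\e X^\e,M^\e)\Rightarrow\Big(W_1\circ S^0,\int_0^\cdot\sqrt{\tilde a(t)}\,d(V\circ S^0)(t)\Big).
\]
Put $X^0=W_1\circ S^0$. Then $\bar W=\int_0^\cdot\psi_1(y)^{-1}dX^0$ is a Brownian motion independent of $B$. A substitution in \eqref{eq:occ} shows that $L^{X^0}(t,x)=L(S^0(t),x)$, so $V\circ S^0=V^{X^0}$. Applying $\Gamma$ to the second component and using Lemma \ref{lem:linear} completes the proof.\qed

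\end{document}
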